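# From additive to transport noise in 2D fluids: trace-class forcing, strong convergence and the exact rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli and Pappalettera derived transport noise from a strongly forced and damped 2D Euler equation, assuming that the vorticity forcing is Lipschitz and satisfies a cancellation identity. We prove the limit for every forcing of trace class in $L^2$, with no structural condition. Transported scalars converge strongly and uniformly in time, even without diffusion. If the forcing is in $L^p$ for some $p>2$, the error in the particle positions has exact order $\sqrt\epsilon$ at a fixed time and $\sqrt{\epsilon\log(1/\epsilon)}$ uniformly in time. We also treat the coupled Navier–Stokes and Euler systems.

## 1. Introduction

### 1.1 The problem and previous results

Let $\mathbb T=\mathbb R^2/2\pi\mathbb Z^2$ carry normalized Lebesgue measure $dx$, and write $\|\cdot\|_p$ for the $L^p(\mathbb T)$ norm. Let $K*\xi$ be the mean-zero divergence-free field with curl $\xi$. Fix $T>0$, $\nu\ge0$ and mean-zero functions $\varsigma_k$, and put $\sigma_k=K*\varsigma_k$. We study
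$$d\xi^\epsilon+(V^\epsilon+u^\epsilon)\cdot\nabla\xi^\epsilon\,dt=-\epsilon^{-1}\xi^\epsilon dt+\epsilon^{-1}\sum_k\varsigma_k\,dW^k,\qquad u^\epsilon=K*\xi^\epsilon,\tag{1}$$
$$dX^\epsilon=(v^\epsilon+u^\epsilon)(X^\epsilon)\,dt+\sqrt{2\nu}\,dw,\qquad X_0^\epsilon=x,\tag{2}$$
$$\partial_t\Xi^\epsilon+(v^\epsilon+u^\epsilon)\cdot\nabla\Xi^\epsilon=\nu\Delta\Xi^\epsilon+q^\epsilon,\qquad \Xi_0^\epsilon=\Xi_0.\tag{3}$$
The $W^k$ are independent Brownian motions on a filtered space $(\Omega,\mathbb P)$, and $w$ is a planar Brownian motion on $(\tilde\Omega,\tilde{\mathbb P})$. We write $\mathbf P=\mathbb P\otimes\tilde{\mathbb P}\otimes dx$, with expectation $\mathbf E$. The model of [FP] is the case $V^\epsilon=v^\epsilon$.

Flandoli and Pappalettera [FP] make the following assumptions, numbered as in the arXiv version.

- (A1), (A2): $v^\epsilon$ and the limit field $v$ are progressively measurable, divergence-free, and uniformly bounded and log-Lipschitz.
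- (A3): $\sum_k\|\varsigma_k\|_{W^{1,\infty}}<\infty$.
- (A4): $v^\epsilon-v$ is controlled by the distance between the flows, up to an error $c_\epsilon\to0$.
- (A5): $\sum_k\sigma_k\cdot\nabla\varsigma_k=0$.

They prove $\sup_t\mathbf E|X^\epsilon_t-X_t|\to0$, where $X$ is a flow driven by Stratonovich noise. For bounded data they deduce weak convergence of $\Xi^\epsilon$. Their proof gives the rate $(\epsilon^{1/84}+c_\epsilon)^{\exp(-CT)}$, up to logarithms. In the coupled case $v^\epsilon=K*\Xi^\epsilon$, they also need the limit source to be log-Lipschitz.

Debussche–Pappalettera [DP] and Debussche–Hofmanová [DH] removed the cancellation condition for systems with viscosity in both components, including three-dimensional ones. They identified the resulting *Itô–Stokes drift*. They need a velocity noise in $H^s$ with $s>1+d/2$ and $s>2+d/2$ respectively, and their limit theorems give no rate.

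More recent papers treat viscous equations with fractional noise [LT, LS], with a prescribed smooth Markov fast field [DHM], or in a different scaling with a deterministic limit [DH2]. To my knowledge, [FP] remains the best result for the inviscid fast equation (1).

### 1.2 Setting

Throughout, $\epsilon\le e^{-2}$ tends to zero, possibly along a sequence. Constants $C$ do not depend on $\epsilon$. Put
$$\ell_\epsilon=\sqrt{\epsilon\log(1/\epsilon)},\qquad \gamma(s)=\begin{cases}s(1-\log s),&s<1/e,\\ s+1/e,&s\ge1/e.\end{cases}$$
We regard $\varsigma=(\varsigma_k)$ and $\sigma=(\sigma_k)$ as $\ell^2$-valued functions. The fields $V^\epsilon,v^\epsilon,v$ are progressively measurable on $\Omega$, divergence-free, and bounded by a constant $M$. The data $\Xi_0,q^\epsilon,q$ are deterministic.

A **flow** is a continuous adapted $\mathbb R^2$-valued process $Y$ on $\Omega\times\tilde\Omega\times\mathbb T$, with $Y_0=x$, such that for almost every $(\omega,\tilde\omega)$ all the maps $x\mapsto Y_t(x)\bmod 2\pi$ preserve $dx$. Thus, for any field $F(\omega,x)$,
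$$\mathbf E|F(Y_t)|^m=\mathbb E\|F\|_m^m.\tag{4}$$
Let $U_tf=f\circ Y_t$, and let $P_t$ be the adjoint of $U_t$. Then $P_t$ is a contraction on every $L^m$, and $P_tU_t=I$. The **scalar carried by $Y$** is
$$\Xi_t=\tilde{\mathbb E}\,P_t\Big(\Xi_0+\int_0^tU_sq_s\,ds\Big).\tag{5}$$
For invertible flows, this is the generalized solution of [FP].

A **solution of (1)** is an adapted, weakly continuous, mean-zero $L^2$-valued distributional solution that is Lagrangian, as in [FP]. This means that for each $t$,
$$\xi^\epsilon_t\circ\psi_t=e^{-t/\epsilon}\xi_0^\epsilon+\epsilon^{-1}\sum_k\int_0^te^{-(t-s)/\epsilon}\varsigma_k\circ\psi_s\,dW^k_s,\tag{6}$$
where $\psi$ is a flow, independent of $\tilde\omega$, with $\dot\psi=(V^\epsilon+u^\epsilon)(\psi)$.

If $V^\epsilon\in L^1_tH^1_x$, then (6) is automatic: mollify (1), evaluate along the DiPerna–Lions flow, and use the commutator lemma [DL]. Martingale solutions, such as those of [BP], are therefore covered. A sequence of them can be placed on one space by the Yamada–Watanabe coupling.

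Below, $\xi^\epsilon$ is any solution of (1), $X^\epsilon$ is any flow solving (2), and $\Xi^\epsilon$ is the scalar it carries with source $q^\epsilon$. Uniqueness for (1) is not needed. We use three hypotheses.

- **(H$_p$)**, for $2\le p<\infty$: $\|\varsigma\|_p<\infty$ and $\sqrt\epsilon\|\xi_0^\epsilon\|_p\le M$.
- **(S)**: (H$_2$) holds and $\mathbb E\int_0^T\|v_t\|_{W^{1,1}}dt<\infty$.
- **(L)**: (H$_4$) holds, $\sigma$ is Lipschitz, and $|v_t(x)-v_t(x')|\le M\gamma(|x-x'|)$.

Under (S), the only condition on the noise is $\sum_k\|\varsigma_k\|_2^2<\infty$. This is exactly the condition for the forcing to take values in $L^2$.

Let $\Pi$ be the Leray projection. The limit is the Itô equation
$$dX=(v+a)(X)\,dt+\sum_k\sigma_k(X)\,dW^k+\sqrt{2\nu}\,dw,\qquad a=\tfrac12(I-\Pi)\sum_k\sigma_k\cdot\nabla\sigma_k.\tag{7}$$
Its Stratonovich drift is $v+u_S$, where $u_S=-\frac12\Pi\sum_k\sigma_k\cdot\nabla\sigma_k$ is the Itô–Stokes drift of [DP]. Write $\Xi=\Xi[v]$ for the scalar carried by $X$ with source $q$. For bounded data, Itô's formula shows that it solves, in the weak sense,
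$$d\Xi+(v+u_S)\cdot\nabla\Xi\,dt+\sum_k\sigma_k\cdot\nabla\Xi\circ dW^k=(\nu\Delta\Xi+q)\,dt.$$

### 1.3 Results

Put $D^\epsilon=X^\epsilon-X$ and $\mu_\epsilon(t)=\mathbf E\sup_{s\le t}|D^\epsilon_s|$.

**Theorem 1 (convergence).** Assume (S) or (L).

(a) Exactly one flow $X$ solves (7). Almost surely, every $X_t$ is invertible modulo null sets.

(b) If $\mathbb E\int_0^T\|v^\epsilon-v\|_1dt\to0$, then $\mu_\epsilon(T)\to0$. If also $1\le m<\infty$, $\Xi_0\in L^m$ and $q^\epsilon\to q$ in $L^1_tL^m_x$, then
$$\mathbb E\sup_{t\le T}\|\Xi^\epsilon_t-\Xi_t\|_m\to0.$$

(c) Under (L), the hypothesis on $v^\epsilon-v$ in (b) may be replaced by
$$\mathbb E\int_0^t\|v_s^\epsilon-v_s\|_1ds\le c_\epsilon+C\int_0^t\gamma(\mu_\epsilon(s))\,ds\quad(t\le T),\qquad c_\epsilon\to0.\tag{8}$$
In that case $\mu_\epsilon(T)\le C(\ell_\epsilon+c_\epsilon)^{\exp(-CT)}$ for small $\epsilon$.

Assumptions (A1)–(A4) imply (L) and, by Jensen's inequality, (8). Since $\operatorname{curl}u_S=-\frac12\sum_k\sigma_k\cdot\nabla\varsigma_k$, assumption (A5) says exactly that $u_S=0$. So Theorem 1 contains both main theorems of [FP]. It removes (A5), needs no derivative of the forcing, and turns weak convergence into strong convergence.

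**Theorem 2 (exact rate).** Assume (S) or (L), and (H$_p$) for some $p>2$.

(a) Suppose $\mathbb E\int_0^T\|\nabla v_t\|_\kappa^2dt<\infty$ for some $\kappa>1$, and $\mathbb E\int_0^T\|v^\epsilon-v\|_1dt\le C\sqrt\epsilon$. Then for all $\lambda\ge2$,
$$\sup_{t\le T}\mathbf P\big(|D^\epsilon_t|>\lambda\sqrt\epsilon\big)+\mathbf P\Big(\sup_{t\le T}|D_t^\epsilon|>\lambda\ell_\epsilon\Big)\le\frac C{\log\lambda}.$$

(b) Neither order can be improved, for any nonzero noise. For each $t\in(0,T]$, both
$$\lim_{c\downarrow0}\liminf_{\epsilon\to0}\mathbf P\big(|D_t^\epsilon|>c\sqrt\epsilon\big)\quad\text{and}\quad\lim_{c\downarrow0}\liminf_{\epsilon\to0}\mathbf P\Big(\sup_{s\le T}|D_s^\epsilon|>c\,\ell_\epsilon\Big)$$
are at least the measure of $\{x:\sigma(x)\ne0\}$.

(c) If (L) holds, $v^\epsilon=v$, and $v+a$ is Lipschitz with a deterministic constant, then $\sup_t\mathbf E|D_t^\epsilon|^2\le C\epsilon$ and $\mu_\epsilon(T)\le C\ell_\epsilon$.

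**Theorem 3 (coupled systems).** Let $\Xi_0\in L^\infty$. Let $q^\epsilon,q$ be bounded in $L^1_tL^\infty_x$, with $e_\epsilon=\|q^\epsilon-q\|_{L^1_tL^1_x}\to0$. Assume these data have mean zero, and consider any solutions with $V^\epsilon=v^\epsilon=K*\Xi^\epsilon$. Suppose that either

(a) $\nu>0$ and (H$_2$) holds; or

(b) $\nu\ge0$, (H$_4$) holds and $\sigma$ is Lipschitz.

Then the limit problem $v=K*\Xi[v]$ has a unique solution with bounded vorticity. The conclusions of Theorem 1(b) hold for every $m<\infty$. In case (b), $\mu_\epsilon(T)\le C(\ell_\epsilon+e_\epsilon)^{\exp(-CT)}$ for small $\epsilon$.

(c) In case (b), suppose also that $a$ is Lipschitz, $\Xi_0$ is Hölder continuous and $q^\epsilon=q=0$. Then $\epsilon^{-1/2}\|v_t^\epsilon-v_t\|_2$ and $\epsilon^{-1/2}|D_t^\epsilon|$ are bounded in probability, uniformly in $\epsilon$ and $t$.

Under (A3), both $\sigma$ and $a$ are Lipschitz, by Schauder estimates and (11) below. The same holds for every trace-class noise with translation-invariant covariance, since then $|\nabla\sigma|$ is constant and $a=0$.

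I do not obtain a rate for general noise at the endpoint $p=2$. The coupled Euler system with non-Lipschitz $\sigma$ is also not covered.

**Method.** The nonlinearity acts on a particle only through the pressure gradient, which has one more derivative than $u\cdot\nabla u$. Accordingly $a\in W^{1,1}$, although $u_S$ and the Stratonovich correction separately need not have any derivative. This lets us run a corrector argument, in the spirit of [PSV, DP], along trajectories and without differentiating the vorticity.

We also use the time reversal of Lyons–Zheng [LZ], the logarithmic functional of Crippa–De Lellis [CD] (see [Z] for SDEs), and the Osgood scheme of [MP, BFM]. Strong convergence of scalars is deduced from convergence of flows, as was done for the inviscid limit in [CCS].

## 2. Preliminaries

Fix an even $\chi\in C_c^\infty(\mathbb R^2)$ with $\chi(0)=1$, and let $J_h$ be the Fourier multiplier $\chi(h\,\cdot)$, $h\le1$. Its range consists of trigonometric polynomials. For $1\le m\le m'\le\infty$,
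$$\|J_hf\|_{m'}\le Ch^{\frac2{m'}-\frac2m}\|f\|_m,\quad\|\nabla J_hf\|_m\le Ch^{-1}\|f\|_m,\quad\|f-J_hf\|_m\le Ch\|\nabla f\|_m.$$
The operators $\nabla K*$, $K*\operatorname{div}$ and $\nabla^2\Delta^{-1}$ are bounded on $L^m$ for $1<m<\infty$, also for $\ell^2$-valued functions.

We use two facts from [MP, BFM]. The first is
$$\int|K(z-x)-K(z-x')|\,dz\le C\gamma(|x-x'|).\tag{9}$$
The second is Osgood's lemma: if $\mu\ge0$ is bounded and $\mu(t)\le\eta+C\int_0^t\gamma(\mu)$ with $\eta\le1$, then $\mu(t)\le C'\eta^{\exp(-C'T)}$ on $[0,T]$.

### The pressure

Define the symmetric bilinear map
$$\mathcal N(f,g)=\nabla\Delta^{-1}\partial_i\partial_j(f_ig_j).$$
For divergence-free fields, $\mathcal N(f,g)=(I-\Pi)(f\cdot\nabla g)$ and $\mathcal N(f,f)=-2\nabla\Delta^{-1}\det\nabla f$. For such fields and $2\le p<\infty$,
$$\|\nabla\mathcal N(f,g)\|_{p/2}\le C\|\nabla f\|_p\|\nabla g\|_p.\tag{10}$$
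By polarization it suffices to take $f=g$. For $p>2$, (10) is then the Calderón–Zygmund inequality. For $p=2$ it is the periodic form of the theorem of Coifman–Lions–Meyer–Semmes [CLMS]: $\det\nabla f$ has Hardy norm at most $C\|\nabla f\|_2^2$, and $\nabla^2\Delta^{-1}$ maps the Hardy space to $L^1$. In the same way,
$$a=\tfrac12\sum_k\mathcal N(\sigma_k,\sigma_k)=-\nabla\Delta^{-1}\sum_k\det\nabla\sigma_k,\qquad\|\nabla a\|_{p/2}\le C\|\varsigma\|_p^2.\tag{11}$$
In particular $a\in W^{1,1}\subset L^2$. If $\sigma$ is Lipschitz, then $a$ is log-Lipschitz by (9).

### The size of the fast field

**Lemma 4.** Assume (H$_p$) and put $y_t=1+\sqrt\epsilon\|\xi_t^\epsilon\|_p$. Then $\sup_t\mathbb Ey_t^m\le C_m$ for every $m$, and $\mathbb E\sup_ty_t^2\le C\log(1/\epsilon)$.

*Proof.* Let $\mathcal M_t=\sum_k\int_0^te^{s/\epsilon}\varsigma_k\circ\psi_s\,dW^k_s$, and note that $\|\varsigma\circ\psi_s\|_p=\|\varsigma\|_p$. Burkholder's inequality for $L^p$-valued integrals holds with constant $C_p\sqrt m$ for the $m$-th moment, $m\ge2$ [Se]. Hence
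$$\Big\|\sup_{s\le t}\|\mathcal M_s\|_p\Big\|_{L^m(\Omega)}\le C\sqrt m\,\|\varsigma\|_p\Big(\int_0^te^{2s/\epsilon}ds\Big)^{1/2}\le C\sqrt{m\epsilon}\,e^{t/\epsilon}.$$
By (6) and weak continuity, almost surely $\|\xi_t^\epsilon\|_p\le\|\xi_0^\epsilon\|_p+\epsilon^{-1}e^{-t/\epsilon}\|\mathcal M_t\|_p$ for all $t$. So $\|\sup_Iy\|_{L^m}\le C\sqrt m$ on each interval $I$ of length at most $\epsilon$.

Covering $[0,T]$ by such intervals gives $\|\sup_{[0,T]}y\|_{L^m}\le C(1+T/\epsilon)^{1/m}\sqrt m$. Take $m=\log(1/\epsilon)$. ∎

### Time reversal

**Lemma 5.** Let $b\in L^2([0,T]\times\mathbb T)$ be deterministic and divergence-free. Let $Y$ be an adapted solution of $dY=b(Y)dt+\sqrt{2\nu}\,dw$ such that each $Y_t$ is uniform on $\mathbb T$. For deterministic $g\in C([0,T];C^2(\mathbb T))$,
$$E\sup_{t\le T}\Big|\nu\int_0^t\Delta g_s(Y_s)\,ds\Big|^2\le C\nu\int_0^T\|\nabla g_s\|_2^2\,ds,$$
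with an absolute constant $C$.

*Proof.* We may assume that $\nu>0$ and that $g$ is smooth.

Suppose first that $b$ is smooth. For each path $w$, the map $Y_0\mapsto Y_T$ preserves $dx$. So $Y_T\in\mathbb T$ is independent of $w$. The process $Y_{T-s}$ therefore solves the equation with drift $-b_{T-s}$, driven by the Brownian motion $w_{T-s}-w_T$. Itô's formula in the two time directions gives
$$g_t(Y_t)-g_0(Y_0)=\int_0^t(\partial_s+b\cdot\nabla+\nu\Delta)g\,(Y_s)\,ds+\mathcal M_t,$$
$$g_0(Y_0)-g_t(Y_t)=\int_0^t(-\partial_s-b\cdot\nabla+\nu\Delta)g\,(Y_s)\,ds+\check{\mathcal M}_T-\check{\mathcal M}_{T-t}.$$
Both martingales have second moment $2\nu\int_0^T\|\nabla g_s\|_2^2ds$ at time $T$. Add the two identities and apply Doob's inequality.

In general, take smooth divergence-free $b^n\to b$ in $L^2$. Then $Y$ solves the equation with drift $b^n$, driven by $w^n=w+\int_0^\cdot\zeta^n ds$, where $\zeta^n=(b-b^n)(Y)/\sqrt{2\nu}$. Since $Y_t$ is uniform, $E\int_0^T|\zeta^n|^2\to0$.

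Apply Girsanov's theorem, stopped when $\int|\zeta^n|^2$ reaches $\eta$. The total variation distance between the laws of $(Y_0,w^n)$ and $(Y_0,w)$ is then at most
$$\sqrt{e^\eta-1}+P\Big(\int_0^T|\zeta^n|^2\ge\eta\Big).$$
So the law of the diffusion with drift $b^n$ and uniform initial point converges in total variation to the law of $Y$. The functional in the lemma is bounded, and the inequality passes to the limit. ∎

## 3. The particles almost solve the limit equation

For a flow $Y$, define its defect by
$$\mathcal D_t^v(Y)=Y_t-x-\int_0^t(v_s+a)(Y_s)\,ds-\sum_k\int_0^t\sigma_k(Y_s)\,dW^k_s-\sqrt{2\nu}\,w_t.$$
This is well defined by (4).

**Proposition 6.** Assume (H$_p$) with $2\le p\le4$. Put $h=\epsilon^{1/2}$ if $p>2$, and $h=\epsilon^{1/4}$ if $p=2$. Then
$$\mathcal D^{v^\epsilon}_t(X^\epsilon)=R_t-g_t(X_t^\epsilon),$$
where $R$ is continuous and adapted, and
$$\big\|\sup_t|R_t|\big\|_{L^{p/2}(\mathbf P)}\le Ch,\qquad\|g_t\|_\infty\le Chy_t^2.$$
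Moreover, $\mathbf E\sup_t|\mathcal D_t^{v^\epsilon}(X^\epsilon)|$ tends to zero, and is at most $C\ell_\epsilon$ if $p>2$. The same bounds hold for a flow started at any time $s\in[0,T]$, uniformly in $s$.

*Proof.* In this proof we drop the superscript $\epsilon$. Put $r=p/2$ and $N=\mathcal N(u,u)$. By (10) and Sobolev embedding,
$$\|\nabla u\|_p+\|u\|_m\le C_m\epsilon^{-1/2}y,\qquad\|\nabla N\|_r+\|N\|_2\le C\epsilon^{-1}y^2.$$
Here $m$ is any finite exponent, and $m=\infty$ is allowed if $p>2$.

**Step 1: the corrector.** Let $B=K*\operatorname{div}((V+u)\xi)$. Since $\operatorname{curl}(u\cdot\nabla u)=\operatorname{div}(u\xi)$,
$$B=K*\operatorname{div}(V\xi)+u\cdot\nabla u-N.\tag{12}$$
Equation (1) gives
$$du=-(B+\epsilon^{-1}u)\,dt+\epsilon^{-1}\sum_k\sigma_k\,dW^k.$$
Itô's formula then gives
$$d\big(\tfrac{\epsilon^2}2J_hN\big)=J_h\big[-\epsilon N+a-\epsilon^2\mathcal N(B,u)\big]dt+\epsilon\sum_kJ_h\mathcal N(u,\sigma_k)\,dW^k.$$
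To justify this, apply the finite-dimensional formula to $J_h\mathcal N(J_\delta u,J_\delta u)$ and let $\delta\to0$. The map $J_h\mathcal N$ is continuous on $L^{3/2}\times L^3$, and almost surely $B\in L_t^\infty L^{3/2}_x$ and $u\in L^\infty_tL^3_x$.

Define
$$g=\epsilon J_\epsilon u+\tfrac{\epsilon^2}2J_hN.$$
This is a trigonometric polynomial. Its coefficients are continuous semimartingales with zero covariation with $w$. Apply Itô's formula to $X_t+g_t(X_t)$ and use (12). We obtain the stated decomposition with
$$\begin{aligned}R_t={}&g_0(x)+\sum_{j=1}^5\int_0^tF_j(X)\,ds+\sum_k\int_0^tG_k(X)\,dW^k\\&+\nu\int_0^t\Delta g(X)\,ds+\sqrt{2\nu}\int_0^t\nabla g(X)\,dw,\end{aligned}$$
where
$$\begin{aligned}
F_1&=u-J_\epsilon u,\\
F_2&=\epsilon\big[v\cdot\nabla J_\epsilon u-J_\epsilon K*\operatorname{div}(V\xi)\big],\\
F_3&=\epsilon\big[u\cdot\nabla J_\epsilon u-J_\epsilon(u\cdot\nabla u)\big],\\
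F_4&=\epsilon(J_\epsilon-J_h)N+(J_h-I)a,\\
F_5&=\tfrac{\epsilon^2}2(v+u)\cdot\nabla J_hN-\epsilon^2J_h\mathcal N(B,u),\\
G_k&=(J_\epsilon-I)\sigma_k+\epsilon J_h\mathcal N(u,\sigma_k).
\end{aligned}$$

**Step 2: the drift terms.** The bounds above give
$$\|F_1\|_r+\|F_2\|_2\le C\sqrt\epsilon\,y,\qquad\|F_4\|_r\le Chy^2.$$
If $j_\epsilon$ is the kernel of $J_\epsilon$ on $\mathbb R^2$, then
$$F_3(x)=\epsilon\int j_\epsilon(z)\,(u(x)-u(x-z))\cdot\nabla u(x-z)\,dz.$$
Hence $\|F_3\|_r\le C\epsilon^2\|\nabla u\|_p^2\le C\epsilon y^2$.

If $p>2$, then $\|B\|_p\le C\epsilon^{-1}y^2$ and $\mathcal N(B,u)=(I-\Pi)(B\cdot\nabla u)$. Therefore
$$\|F_5\|_r\le C\epsilon^2\big(\|v+u\|_\infty\|\nabla N\|_r+\|B\|_p\|\nabla u\|_p\big)\le C\sqrt\epsilon\,y^3.$$
If $p=2$, then $\|B\|_{3/2}\le C\|V+u\|_6\|\xi\|_2\le C\epsilon^{-1}y^2$. We estimate $\nabla J_hN$ in $L^2$ and $J_h\mathcal N(B,u)$ in $L^{6/5}$, and get
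$$\|F_5\|_1\le C\epsilon^2h^{-1}\big(\|v+u\|_2\|\nabla N\|_1+\|B\|_{3/2}\|u\|_6\big)\le C\sqrt\epsilon\,h^{-1}y^3.$$
In both cases $\sum_j\|F_j\|_r\le Chy^3$. By (4) and Lemma 4, these terms contribute at most $Ch$ to $\|\sup|R|\|_{L^r}$.

**Step 3: the stochastic and viscous terms.** By (10) and $W^{1,1}\subset L^2$, we have $\|\mathcal N(u,\sigma_k)\|_2\le C\|\nabla u\|_2\|\nabla\sigma_k\|_2$. So $\sum_k\|G_k\|_2^2\le C\epsilon y^2$. Also,
$$\|\nabla g\|_2\le C\sqrt\epsilon\,y+C\epsilon^2h^{-1}\|\nabla N\|_1\le C\sqrt\epsilon\,y^2.$$
Doob's inequality bounds the suprema of both stochastic integrals by $C\sqrt\epsilon$ in $L^2(\mathbf P)$.

The fields $g$ and $v+u$ do not depend on $\tilde\omega$. We may thus apply Lemma 5 on $\tilde\Omega\times\mathbb T$ for fixed $\omega$, and then take $\mathbb E$. This gives the same bound for $\nu\int\Delta g(X)\,ds$.

**Step 4: the boundary terms.** If $p>2$, then $\|N\|_p\le C\|u\|_\infty\|\nabla u\|_p$, so
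$$\|g\|_\infty\le C\sqrt\epsilon\,y+C\epsilon^2h^{-2/p}\|N\|_p\le C\sqrt\epsilon\,y+C\epsilon^{1-1/p}y^2.$$
If $p=2$, then
$$\|g\|_\infty\le C\epsilon^{3/4}\|u\|_8+C\epsilon^2h^{-1}\|N\|_2\le C\epsilon^{1/4}y^2.$$
These bounds control $g_0$, and Lemma 4 gives the claims about the supremum of the defect. No estimate depended on the starting time. ∎

## 4. Stability of the limit equation

Put $\beta=v+a$. For two flows $Y,Y'$, let
$$\varrho=\mathcal D^v(Y)-\mathcal D^v(Y'),\qquad Z=Y-Y'-\varrho.$$
Then $Z_0=0$ and
$$dZ=(\beta(Y)-\beta(Y'))\,dt+\sum_k(\sigma_k(Y)-\sigma_k(Y'))\,dW^k.$$
By (4), $\mathbf E\sup|Z|^2\le C$ for all pairs of flows.

We recall the pointwise inequality (see [CD])
$$|f(x)-f(x')|\le C|x-x'|\big(\mathsf M|\nabla f|(x)+\mathsf M|\nabla f|(x')\big).\tag{13}$$
Here $f\in W^{1,1}$, $\mathsf M$ is the maximal operator, and $x,x'$ lie outside a null set. Testing against countably many unit vectors extends (13) to $\ell^2$-valued $f$.

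**Lemma 7.**

(i) Under (L), $\mu(t)=\mathbf E\sup_{s\le t}|Y_s-Y_s'|$ satisfies
$$\mu(t)\le2\,\mathbf E\sup_{s\le t}|\varrho_s|+C\int_0^t\gamma(\mu(s))\,ds.$$
If $\beta$ is uniformly Lipschitz, $\gamma(\mu)$ may be replaced by $\mu$.

(ii) Under (S), let $\beta=\beta'+\beta''$, $\kappa>1$ and $\delta,\lambda>0$. Suppose $|\varrho_t|\le\delta\theta_t$ for $t<\tau$, where $\tau\le T$ is a stopping time and $\theta\ge1$ depends only on $(\omega,t)$. Then
$$\mathbf P\Big(\sup_{t\le\tau}|Z_t|\ge\lambda\Big)\le\frac{C\,\mathbb E\int_0^T\big[\theta^2+\theta\|\nabla\beta'\|_\kappa+\theta\log(2+1/\delta)\|\nabla\beta''\|_1\big]dt}{\log(1+\lambda^2/\delta^2)}.$$

(iii) Under (S) or (L), if $\mathbf E\sup|\varrho|\to0$ along a sequence of pairs of flows, then $\mathbf E\sup|Y-Y'|\to0$.

*Proof.* (i) The drift contributes at most $C\int_0^t\gamma(\mu)$, by concavity of $\gamma$. By the Burkholder–Davis–Gundy and Young inequalities, the martingale contributes at most
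$$C\,\mathbf E\Big(\sup_{s\le t}|Y_s-Y'_s|\int_0^t|Y_s-Y'_s|\,ds\Big)^{1/2}\le\tfrac12\mu(t)+C\int_0^t\mu.$$
Absorb the first term and use $\mu\le\gamma(\mu)$.

(ii) Fix $(\omega,t)$. Then $Y_t$ and $Y'_t$ are uniform on $\mathbb T$ under $\tilde{\mathbb P}\otimes dx$. Let $E'$ denote this expectation, and put
$$Q_f=\frac{|f(Y_t)-f(Y'_t)|}{|Y_t-Y_t'|+\delta}.$$
By (13) and the maximal theorem, $E'Q_f\le C\|\nabla f\|_\kappa$ and $E'Q_\sigma^2\le C\|\nabla\sigma\|_2^2$. We also have
$$E'Q_f\le C\log(2+1/\delta)\|\nabla f\|_1.$$
Indeed, let $f$ have mean zero and $\|\nabla f\|_1=1$. The probability that $Q_f>s$ is at most $C/s$, by the weak $(1,1)$ bound for $\mathsf M$. It is also at most $C/(\delta s)^2$, since $\|f\|_2\le C$. Integrate $\min\{1,C/s,C/(\delta s)^2\}$ over $s>0$.

Now let $L(z)=\log(1+|z|^2/\delta^2)$. Then $|\nabla^jL|\le C(|z|+\delta)^{-j}$ for $j=1,2$. For $t<\tau$ we have $|Y-Y'|+\delta\le2\theta(|Z|+\delta)$. Let $\tau'$ be the first time that $|Z|=\lambda$. Itô's formula gives
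$$\mathbf EL(Z_{\tau\wedge\tau'})\le C\,\mathbf E\int_0^T(\theta Q_\beta+\theta^2Q_\sigma^2)\,dt,$$
and (ii) follows.

(iii) Under (L), use (i) and Osgood's lemma. Under (S), apply (ii) with $\theta=1$, $\beta'=J_\eta\beta$ and $\tau=\inf\{t:|\varrho_t|\ge\delta\}\wedge T$. Pass to the limit along the sequence, and then let $\delta\to0$. This gives
$$\limsup\mathbf P(\sup|Z|\ge\lambda)\le C\,\mathbb E\int_0^T\|\nabla(\beta-J_\eta\beta)\|_1\,dt.$$
The right side tends to zero with $\eta$, by (S) and (11). Since $\sup|Z|$ is bounded in $L^2$, it tends to zero in $L^1$. ∎

## 5. Proof of Theorem 1

### Existence and uniqueness

Uniqueness follows from Lemma 7(iii).

For existence, put $v^n=J_{1/n}v$ and $\sigma^n_k=\mathbf 1_{k\le n}J_{1/n}\sigma_k$, and define $a^n$ from $\sigma^n$ by (11). The corresponding equation has smooth divergence-free Stratonovich coefficients, so its solution $X^n$ is a flow [Ku].

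We have $v^n\to v$ in $L^1$ and $\sigma^n\to\sigma$ in $H^1$. By (10), $a^n\to a$ in $W^{1,1}$. Hence (4) gives $\mathbf E\sup|\mathcal D^v(X^n)|\to0$. By Lemma 7(iii), $X^n$ converges in $L^1(\mathbf P;C[0,T])$ to some $X$. Passing to an almost surely convergent subsequence shows that $X$ is a flow.

By (4), a coefficient can be replaced by a bounded spatially continuous approximation, with an error uniform over all flows. It follows that $\beta(X^n)\to\beta(X)$ in $L^1$ and $\sigma(X^n)\to\sigma(X)$ in $L^2$. Thus $\mathcal D^v(X)=0$.

### Invertibility

The operator $U_tP_t$ is an orthogonal projection on $L^2$. It suffices to prove, for each smooth $f$, that almost surely
$$\|P_tf\|_2=\|f\|_2\quad\text{for all }t.\tag{14}$$
Taking a countable dense set of $f$ then gives $U_tP_t=I$, which is invertibility modulo null sets.

Let $\rho\in C_c^\infty(\mathbb R^2)$ be an even probability density. Let $\rho_h$ be the corresponding mollifier on $\mathbb T$, of mass one. Put $f_t=P_tf$ and
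$$I_h(t)=\iint\rho_h(X_t(x)-X_t(x'))f(x)f(x')\,dx\,dx'=\iint\rho_h(x-x')f_t(x)f_t(x')\,dx\,dx'.$$
For every $t$, $I_h(t)\to\|f_t\|_2^2$ as $h\to0$.

**Case (S).** Write $\delta_hF=(F(x+hz)-F(x))/h$. Apply Itô's formula to the first expression for $I_h$, in which $w$ cancels. We get $dI_h=A_h\,dt+\sum_kA_{h,k}\,dW^k$, with
$$A_h=\iint f_t(x)f_t(x+hz)\Big[\nabla\rho(z)\cdot\delta_h\beta+\tfrac12\sum_k\nabla^2\rho(z):\delta_h\sigma_k\otimes\delta_h\sigma_k\Big]dz\,dx,$$
$$A_{h,k}=\iint f_t(x)f_t(x+hz)\,\nabla\rho(z)\cdot\delta_h\sigma_k\,dz\,dx.$$
As $h\to0$, $\delta_h\beta\to z\cdot\nabla\beta$ in $L^1$ and $\delta_h\sigma\to z\cdot\nabla\sigma$ in $L^2$. Also $f_t(\cdot+hz)\to f_t$ boundedly in measure. Integrating by parts in $z$ gives
$$A_{h,k}\to-\int f_t^2\operatorname{div}\sigma_k=0,\qquad A_h\to\int f_t^2\Big[-\operatorname{div}a+\tfrac12\sum_k\operatorname{tr}\big((\nabla\sigma_k)^2\big)\Big]=0.$$
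The last equality follows from (11).

Moreover $|A_h|\le C(\|\nabla\beta_t\|_1+\|\nabla\sigma\|_2^2)$ and $|A_{h,k}|\le C\|\nabla\sigma_k\|_2$. By dominated convergence, $\sup_t|I_h(t)-I_h(0)|\to0$ in probability. This proves (14).

**Case (L).** Let $\mathsf d(z)=(2-\cos z_1-\cos z_2)^{1/2}$, which is comparable to the distance from $z$ to $0$ in $\mathbb T$. For $\delta\le1$ put
$$\Lambda_t=1+\log\frac5{\mathsf d(X_t(x)-X_t(x'))^2+\delta^2}.$$
Since $\beta$ is log-Lipschitz and $\sigma$ is Lipschitz, Itô's formula gives $\Lambda_t\le\Lambda_0+C\int_0^t\Lambda+\mathcal M_t$, where $\mathcal M$ is a martingale with $\langle\mathcal M\rangle_T\le C$. So $\sup\Lambda\le C_0(\Lambda_0+\sup|\mathcal M|)$. Taking exponential moments and letting $\delta\to0$ yields
$$\mathbb E\tilde{\mathbb E}\sup_t\mathsf d(X_t(x)-X_t(x'))^{-5}\le C\,\mathsf d(x-x')^{-5C_0}.$$
Consequently, for $f\in C^\alpha$ and $m>\max(3,5C_0/\alpha)$,
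$$S:=\sup_t\iint\frac{|f(x)-f(x')|^m}{\mathsf d(X_t(x)-X_t(x'))^5}\,dx\,dx'\quad\text{has finite expectation.}\tag{15}$$
Since $\rho_h\le Ch^3\mathsf d^{-5}$, Jensen's inequality gives
$$\|f\|_2^2-I_h(t)=\tfrac12\iint|f(x)-f(x')|^2\rho_h(X_t(x)-X_t(x'))\,dx\,dx'\le C(h^3S)^{2/m}.$$
This proves (14) and completes part (a).

### Convergence

We have
$$\mathcal D^v_t(X^\epsilon)=\mathcal D_t^{v^\epsilon}(X^\epsilon)+\int_0^t(v^\epsilon-v)(X^\epsilon)\,ds.\tag{16}$$
In (b), Proposition 6 and Lemma 7(iii) give $\mu_\epsilon(T)\to0$.

In (c), Proposition 6 and Lemma 7(i) give $\mu_\epsilon(t)\le C(\ell_\epsilon+c_\epsilon)+C\int_0^t\gamma(\mu_\epsilon)$. Osgood's lemma gives the stated rate, and (8) then implies the hypothesis of (b).

It remains to treat the scalars. Every sequence $\epsilon\to0$ has a subsequence along which $\sup|D^\epsilon|\to0$, $\mathbf P$-almost surely. Work along it, and fix a typical $(\omega,\tilde\omega)$. Then
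$$\sup_t\|(U_t^\epsilon-U_t)f\|_m\to0$$
for continuous $f$. The operators are isometries, so this holds uniformly for $f$ in any compact subset of $L^m$.

Put $H_t=\Xi_0+\int_0^tU_sq_s\,ds$, and define $H^\epsilon$ likewise. Then $H^\epsilon\to H$ in $C_tL^m_x$. Since $U_tP_t=I$, we have $P_s-P_t=P_s(U_t-U_s)P_t$. So $P_t$ is strongly continuous, and the curve $\Theta_t=P_tH_t$ has compact range in $L^m$. Finally,
$$P^\epsilon_tH^\epsilon_t-\Theta_t=P_t^\epsilon\big[H^\epsilon_t-H_t+(U_t-U_t^\epsilon)\Theta_t\big]\to0\quad\text{in }L^m,$$
uniformly in $t$. These norms have a deterministic bound, so (5) and dominated convergence finish the proof. ∎

## 6. Proof of Theorem 2

We may assume $p\le4$.

**(a)** By (16) and Proposition 6, $\varrho=\mathcal D^v(X^\epsilon)$ has the form $R'-g(X^\epsilon)$, with
$$\mathbf E\sup|R'|\le C\sqrt\epsilon,\qquad\sup_t\mathbf E|\varrho_t|\le C\sqrt\epsilon,\qquad\mathbf E\sup|\varrho|\le C\ell_\epsilon.$$
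Let $\delta=\sqrt{\lambda\epsilon}$ and $\tau=\inf\{t:|R'_t|\ge\delta\}\wedge T$. Then $\mathbf P(\tau<T)\le C\lambda^{-1/2}$, and $|\varrho_t|\le C\delta y_t^2$ for $t<\tau$.

Apply Lemma 7(ii) with $\theta=Cy^2$, $\beta''=0$ and the exponent $\min(\kappa,p/2)>1$. The numerator is bounded, by (11), Lemma 4 and Cauchy–Schwarz. Hence
$$\mathbf P\big(\sup|Z|\ge\tfrac12\lambda\sqrt\epsilon\big)\le C\lambda^{-1/2}+\frac C{\log(1+\lambda/4)}.$$
Since $D^\epsilon=Z+\varrho$, Markov's inequality for $\varrho$ completes the proof.

**(b)** By Morrey's inequality, $\sigma$ is bounded and continuous. Let $\mathcal M=\sum_k\int_0^\cdot\sigma_k(X)\,dW^k$. For $s<t$,
$$D_t^\epsilon-D_s^\epsilon=-(\mathcal M_t-\mathcal M_s)+\int_s^t\big[(v^\epsilon+u^\epsilon)(X^\epsilon)-\beta(X)\big]dt'.\tag{17}$$
Fix $c\in(0,1)$, and put $\eta=c^{4/3}$ and $h=\eta\epsilon$.

*Fixed time.* Take $s=t-h$. By Lemma 4 and continuity of $\sigma$,
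$$D_t^\epsilon=D_s^\epsilon-\sum_k\sigma_k(X_s)(W^k_t-W^k_s)+\mathcal E,\qquad\mathbf E|\mathcal E|\le C\eta\sqrt\epsilon+o(\sqrt\epsilon).$$
Given the past at time $s$, the sum is Gaussian, and one of its coordinates has variance at least $h|\sigma(X_s)|^2/2$. The conditional probability that it lies within $2c\sqrt\epsilon$ of $D^\epsilon_s$ is therefore at most $Cc^{1/3}/|\sigma(X_s)|$. Since $X_s$ is uniform,
$$\limsup_{\epsilon\to0}\mathbf P(|D_t^\epsilon|\le c\sqrt\epsilon)\le Cc^{1/3}+\int\min\Big\{1,\frac{Cc^{1/3}}{|\sigma(x)|}\Big\}dx.$$
As $c\to0$, the right side tends to the measure of $\{\sigma=0\}$.

*Supremum in time.* Let $O(h)=\sup_{|t-s|\le h}|\mathcal M_t-\mathcal M_s|$. The quadratic variation of each coordinate of $\mathcal M$ is $C^1$. For one coordinate, its derivative at time zero is at least $|\sigma(x)|^2/2$.

Represent this coordinate as a time-changed Brownian motion. By Lévy's theorem, on every interval the largest Brownian increment over a time $h$ is asymptotic to $\sqrt{2h\log(1/h)}$. Applying this near time zero gives, almost surely,
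$$\liminf_{\epsilon\to0}O(\eta\epsilon)/\ell_\epsilon\ge\sqrt\eta\,|\sigma(x)|.$$
On the other hand, (17) gives $O(h)\le2\sup|D^\epsilon|+\mathcal E'$, where
$$\mathcal E'=h\sup_t\|v^\epsilon_t+u_t^\epsilon\|_\infty+\sqrt h\Big(\int_0^T|\beta(X)|^2dt\Big)^{1/2}.$$
By Lemma 4, $\mathbf E\mathcal E'\le C\eta\ell_\epsilon+C\sqrt\epsilon$. Therefore
$$\limsup_{\epsilon\to0}\mathbf P(\sup|D^\epsilon|\le c\,\ell_\epsilon)\le Cc^{1/3}+\big|\{|\sigma|\le3c^{1/3}\}\big|.$$
Let $c\to0$.

**(c)** The bound on $\mu_\epsilon$ follows from Proposition 6, Lemma 7(i) and Gronwall's lemma. The other bound is a special case of the next lemma. ∎

**Lemma 8.** Assume (L), and put $\Phi_t=\tilde{\mathbb E}\int|D^\epsilon_t|^2dx$. Suppose that $\|v_t^\epsilon-v_t\|_2^2\le C\Phi_t$, and that $A_t=1+\|\nabla\beta_t\|_\infty$ is almost surely bounded on $[0,T]$. Let $\Gamma_t=\exp(-2\int_0^tA_s^2ds)$. Then $\mathbb E[\Gamma_t\Phi_t]\le C\epsilon$.

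*Proof.* Let $\varrho=\mathcal D^{v^\epsilon}(X^\epsilon)$ and $Z=D^\epsilon-\varrho$. Proposition 6 with $p=4$ gives $\mathbf E|\varrho_t|^2\le C\epsilon$.

The drift of $Z$ is $(v^\epsilon-v)(X^\epsilon)+\beta(X^\epsilon)-\beta(X)$. So the drift of $|Z|^2$ is at most
$$2A^2|Z|^2+|(v^\epsilon-v)(X^\epsilon)|^2+C|D^\epsilon|^2.$$
The weight $\Gamma$ depends only on $\omega$ and cancels the first term. Hence $\mathbb E[\Gamma_t\Phi_t]\le C\epsilon+C\int_0^t\mathbb E[\Gamma_s\Phi_s]\,ds$. Apply Gronwall's lemma. ∎

## 7. Proof of Theorem 3

By (5), all scalars below are bounded by one deterministic constant $A_0$. Let $\mathcal V$ be the set of fields $K*\Theta$ with $\Theta$ progressively measurable, of mean zero, and $|\Theta|\le A_0$. These fields are uniformly bounded, uniformly log-Lipschitz, and bounded in $H^1$.

For $v\in\mathcal V$, apply [DL] pathwise to the field $(v+u^\epsilon)(\cdot+\sqrt{2\nu}\,w_t)$. It shows that (2), with $v$ in place of $v^\epsilon$, has a unique flow from every starting time.

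**(a)** Keep the given $u^\epsilon$. For $v\in\mathcal V$, let $\Xi^\epsilon[v]$ be the scalar carried by this flow, with source $q^\epsilon$. Thus $\Xi^\epsilon=\Xi^\epsilon[v^\epsilon]$.

Theorem 1 allows different fields in (1) and (2). Applying it with $m=1$ and using the bound $A_0$, we get for each fixed $v\in\mathcal V$
$$\mathbb E\sup_t\|\Xi^\epsilon_t[v]-\Xi_t[v]\|_2^2\to0.\tag{18}$$
For $v,v'\in\mathcal V$, the bounded function $\Theta=\Xi^\epsilon[v]-\Xi^\epsilon[v']$ solves
$$\partial_t\Theta-\nu\Delta\Theta=-\operatorname{div}\big((v+u^\epsilon)\Theta+(v-v')\Xi^\epsilon[v']\big),\qquad\Theta_0=0.$$
The right side is in $L^2_tH^{-1}_x$. So $\Theta\in L^2_tH^1_x$ and the energy identity holds. The transport term cancels, and we obtain
$$\|\Xi_t^\epsilon[v]-\Xi_t^\epsilon[v']\|_2^2\le\frac{A_0^2}{2\nu}\int_0^t\|v_s-v'_s\|_2^2\,ds.\tag{19}$$
By (18), the same inequality holds for $\Xi[\cdot]$.

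The set $\mathcal V$ is complete for the norm $(\mathbb E\int_0^Te^{-\lambda t}\|v_t\|_2^2dt)^{1/2}$. For large $\lambda$, the map $v\mapsto K*\Xi[v]$ is a contraction of $\mathcal V$. Let $v$ be its unique fixed point. By (18) and (19),
$$\mathbb E\|v_t^\epsilon-v_t\|_2^2\le C\int_0^t\mathbb E\|v_s^\epsilon-v_s\|_2^2\,ds+o(1).$$
Gronwall's lemma gives $v^\epsilon\to v$. Theorem 1(b) applies with $m=1$, and interpolation with the bound $A_0$ gives every finite $m$.

**(b)** Consider two solutions $v,v'$ of the coupled problem, with parameters $\epsilon,\epsilon'\ge0$. The value $0$ stands for the limit problem, with $q^0=q$ and $\ell_0=e_0=0$.

Let $X_{s,t}$ and $X'_{s,t}$ be their flows started at time $s$. By uniqueness, $X_{0,t}=X_{s,t}\circ X_{0,s}$. Hence (5) gives
$$v_t(z)=\tilde{\mathbb E}\int\Big[\Xi_0(x)K(z-X_{0,t}(x))+\int_0^tq_s^\epsilon(x)K(z-X_{s,t}(x))\,ds\Big]dx,$$
and likewise for $v'$. Put
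$$\mu(t)=\sup_{s\le t}\mathbf E\sup_{s\le t'\le t}|X_{s,t'}-X'_{s,t'}|.$$
By (9) and Jensen's inequality,
$$\mathbb E\|v_t-v_t'\|_1\le C\gamma(\mu(t))+C(e_\epsilon+e_{\epsilon'}).$$
Apply Proposition 6, (16) and Lemma 7(i) on each interval $[s,T]$, and take the supremum over $s$. This gives
$$\mu(t)\le C(\ell_\epsilon+\ell_{\epsilon'}+e_\epsilon+e_{\epsilon'})+C\int_0^t\gamma(\mu).\tag{20}$$

For $\epsilon,\epsilon'>0$, Osgood's lemma shows that $(v^\epsilon)$ is Cauchy in $L^1(\Omega\times[0,T]\times\mathbb T)$. Its limit $v$ lies in $\mathcal V$. Theorem 1(b) gives convergence of the flows and scalars, and hence $v=K*\Xi[v]$.

Taking $\epsilon=\epsilon'=0$ in (20) gives uniqueness. Taking $\epsilon'=0$ gives the rate.

**(c)** Apply (15) with $f=\Xi_0$. Since $(P_t\Xi_0)\circ X_t=\Xi_0$, the integral in (15) is comparable to the $m$-th power of the $W^{3/m,m}$ seminorm of $P_t\Xi_0$.

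This space embeds in $C^{1/m}$. Taking $\tilde{\mathbb E}$ shows that $\sup_t\|\Xi_t\|_{C^{1/m}}<\infty$ almost surely. By Schauder estimates, $\sup_t\|\nabla v_t\|_\infty<\infty$ almost surely.

For smooth $f$, (5) and (13) give
$$\Big|\int(\Xi_t^\epsilon-\Xi_t)f\Big|\le\|\Xi_0\|_\infty\,\tilde{\mathbb E}\int|f(X_t^\epsilon)-f(X_t)|\,dx\le C\|\nabla f\|_2\,\Phi_t^{1/2}.$$
So $\|v_t^\epsilon-v_t\|_2^2\le C\Phi_t$, and Lemma 8 yields
$$\sup_t\mathbb E\big[\Gamma_T(\Phi_t+\|v^\epsilon_t-v_t\|_2^2)\big]\le C\epsilon.$$
The variable $\Gamma_T$ is almost surely positive and does not depend on $\epsilon$. This proves (c). ∎
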